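\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Steady Jets Beyond Collapse]{Steady Jets Beyond the Collapse of Conical Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady Navier-Stokes, conical flow, collapse, Schlichting jet, decay}
\subjclass[2020]{35Q30, 76D05, 76D25}

\begin{abstract}
A viscous fluid in a half-space, driven by a converging surface stress $\tau/r^2$, has an axisymmetric self-similar steady flow without swirl only when $\tau<\tau_c\approx15.35$. This loss of existence is known as collapse. We construct steady far fields for every $\tau>\tau_c$ outside a discrete set. They carry a thin jet whose momentum flux grows logarithmically, at a rate given by a Sturm-Liouville eigenvalue. Their maximal speed decays exactly like $\log|x|/|x|$, although the data are scale invariant.
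\end{abstract}

\maketitle

\section{Introduction}
The steady flow below a flat surface carrying a radial stress satisfies
\begin{equation}\label{NS}
\begin{aligned}
-\Delta u+u\cdot\nabla u+\nabla p=0,\quad\nabla\cdot u&=0&&\text{in }z>0,\\
u_z=0,\quad\partial_zu_r&=\tau/r^2&&\text{on }z=0.
\end{aligned}
\end{equation}
Here $(r,z)$ are cylindrical coordinates, and we consider axisymmetric fields without swirl. For $\tau>0$ the stress pulls the fluid toward the axis. The problem is invariant under $u\mapsto\lambda u(\lambda x)$. Its self-similar, or conical, solutions are those of Squire \cite{Sq}, and they model surface spreading and thermocapillary convection \cite{BM,Wa}. See \cite{BP} for a recent mathematical account.

As $\tau$ increases to a finite value $\tau_c$, the axial velocity of the conical solution becomes infinite. For larger $\tau$ there is no regular conical solution. Goldshtik \cite{Go} found this paradox for a vortex line above a wall (see also Serrin \cite{Se}). Goldshtik and Shtern \cite{GS} showed that it is common among converging conical flows, Squire's included, and called it collapse; \cite{SH} is a survey. The paradox leaves open what a steady flow can look like above the threshold.

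The mathematical results known to us do not reach this range. Small data give flows with a self-similar far field of size $1/|x|$ \cite{DI,KS}. Conical flows in a half-space driven by large forces are studied in \cite{WXZ}, and conical flows with a singular axis are classified in \cite{LLY}. In dimensions $4$ to $16$, every Lipschitz scale-invariant force admits a self-similar solution \cite{BGLWX}; see \cite{GLWX} for higher dimensions.

We construct far fields for \eqref{NS} above the threshold. The formal mechanism is that of Schneider \cite{Sc1,Sc2}, who studied a jet issuing from a wall. A strong jet has Schlichting's profile \cite{Sch} and acts on its surroundings as a line sink of fixed strength. The surroundings in turn change its momentum slowly. Schneider's jet loses momentum. In \eqref{NS} the jet gains momentum exactly when $\tau>\tau_c$, and therefore never reaches a self-similar state.

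To obtain an exact solution we must invert the linearized equations uniformly as the Reynolds number of the jet tends to infinity. We test the equation with the perturbation divided by the jet velocity, as in the work of Guo and Iyer \cite{GI} and of Gao and Zhang \cite{GZ} on Prandtl layers. Here this multiplier is coercive across the core, the tail of the jet and the outer flow at once. The remaining terms are controlled by two Liouville theorems in scaled variables, and the one neutral mode by the momentum balance.

Sections 2 and 3 contain notation and facts about conical flows. Section 4 treats the outer flow, and Section 5 the jet and the approximate solution. Section 6 contains the linear estimate, and Section 7 the proofs of the two theorems below. Put
\begin{equation}\label{Lam}
\Lambda(\tau)=\max_{\substack{0\ne w\in H^1(0,1)\\ w(1)=0}}
\frac{\int_0^1\big(\tau(1+y)^{-2}w^2-4w'^2\big)\,dy}{\int_0^1(1-y^2)^{-1}w^2\,dy}.
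\end{equation}
This function is strictly increasing, and $\tau_c$ is its zero. With $w$ the positive maximizer and $\rho=|x|$, define
\[
F_\tau=-2(1-y^2)w'/w,\qquad\psi_\tau=\rho F_\tau(z/\rho),\qquad V[f]=(-f_ze_r+f_re_z)/r .
\]
The field $u_\tau=V[\psi_\tau]$ is a conical flow with a line sink on the axis.

\begin{Theorem}\label{main}
There is a set $\mathcal E\subset(\tau_c,\infty)$, with finitely many points in each bounded interval, such that for every $\tau\in(\tau_c,\infty)\setminus\mathcal E$ the following holds. Problem \eqref{NS} has a smooth solution $u$ in a region $\{z\ge0,\ \rho>\rho_0\}$, with finite Dirichlet integral, and
\[
\left|u-V\Big[\psi_\tau-\frac{4z^3}{z^2+\nu r^2\log\rho}\Big]\right|\le C\,\frac{(\log\rho)^{3/4}}{\rho},\qquad\nu=\frac{3\Lambda(\tau)}{32}.
\]
As $\lambda\to\infty$, $\lambda u(\lambda x)\to u_\tau(x)$ locally uniformly away from the axis.
\end{Theorem}

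\begin{Theorem}\label{second}
As $z\to\infty$, this solution satisfies
\[
u_z(0,z)\sim\frac{3\Lambda(\tau)}4\,\frac{\log z}{z},\qquad
\int_0^zu_z^2(r,z)\,2\pi r\,dr\sim2\pi\Lambda(\tau)\log z .
\]
It agrees outside a compact set with a smooth flow in the whole half-space, driven by a smooth compactly supported force and a smooth surface stress.
\end{Theorem}

In particular, the theorems cover an interval $(\tau_c,\tau_c+\delta)$. We do not know whether $\mathcal E$ is empty. The results concern existence of the far field: the velocity on $\rho=\rho_0$ is not prescribed, and uniqueness is not claimed. We do not treat $\tau=\tau_c$ or the versions of the paradox with a no-slip wall.

\section{Notation}
We write $s=\log\rho$, $y=\cos\theta=z/\rho$ and $d\mu=dr\,dz/r$, and set
\[
L=\partial_r^2-r^{-1}\partial_r+\partial_z^2,\qquad\Delta_n=\partial_r^2+(n-2)r^{-1}\partial_r+\partial_z^2 .
\]
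Thus $\Delta_n$ is the axisymmetric Laplacian of $\R^n$, and $L(r^2g)=r^2\Delta_5g$. For $u=V[\psi]$ and $\eta=-L\psi/r^2$, problem \eqref{NS} reads
\begin{equation}\label{vort}
u\cdot\nabla\eta=\Delta_5\eta,\qquad\psi=0\ \text{ and }\ \eta=\tau/r^3\ \text{ on }z=0 .
\end{equation}

A \emph{test function} is $r^2$ times a smooth function of $(r^2,z)$ that vanishes on $z=0$ and has compact support in $\{z\ge0\}\setminus\{0\}$. Perturbations $f$ belong locally to the closure of the test functions in the norm $\|V[f]\|_{H^1}$. We always write $v=V[f]$. For a matrix field $T$ let $\langle T,q\rangle=\frac1{2\pi}\int_{z>0}T:\nabla V[q]\,dx$.

The jet is described by a large smooth function $a(s)$, whose derivatives of positive order are bounded by fixed constants. Put
\[
\e=a^{-1/2},\qquad\ell^2=r^2+\e^2z^2,\qquad W=\ell^4\rho^{-3},\qquad a_j=a(j).
\]
On the shells $S_j=\{|s-j|\le1\}$, $j\in\mathbb Z$, we measure functions and linear functionals by
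\begin{align*}
N_j(f)^2&=\int_{S_j}\rho^{-3}\big(\ell^4|Lf|^2+\ell^2|\nabla f|^2\big)\,d\mu,\\
|\cF|_j&=\sup\{|\cF(Wg)|:\operatorname{supp}g\subset S_j,\ N_j(g)\le1\}.
\end{align*}
These quantities are compatible with the scalings $f\mapsto e^{-j}f(e^jx)$ and $q\mapsto e^{-2j}q(e^jx)$ of perturbations and test functions. We therefore state local estimates for $\rho\approx1$, and write $N(f)$ for a sum of finitely many neighbouring $N_j(f)$. Constants in $\lesssim$ may depend on $\tau$ but not on the size of $a$.

\section{Preliminaries}
The first lemma collects classical facts about conical flows.

\begin{Lemma}\label{conical}
Problem \eqref{NS} has a conical solution that is smooth away from the origin if and only if $\tau<\tau_c$. Here $\tau_c=1+4k^2$, with $k$ the first positive root of $\tan(k\log2)=2k$. For every $\tau$, the function $\psi_\tau$ solves \eqref{vort} in $r>0$, and
\[
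\psi_\tau=4z+r^2\gamma
\]
with $\gamma$ a smooth function of $(r^2,z)$ away from the origin. The profile $F_\tau$ is analytic in $(y,\tau)\in[0,1]\times\R$, and $F_0=4y$.
\end{Lemma}

\begin{proof}
For $\psi=\rho F(y)$ we have $\eta=-\rho^{-3}F''$ and
\begin{equation}\label{Sig}
u\cdot\nabla\eta-\Delta_5\eta=\rho^{-5}\Sigma''',\qquad\Sigma=(1-y^2)F'+2yF-\tfrac12F^2 .
\end{equation}
The boundary conditions are $F(0)=0$ and $\Sigma'(0)=F''(0)=-\tau$. If $F=-2(1-y^2)w'/w$, then $\Sigma=-2(1-y^2)^2w''/w$.

For a smooth flow, $\Sigma$ has a double zero at $y=1$, so $\Sigma=\frac\tau2(1-y)^2$. Such a flow exists exactly when the solution of $4w''+\tau(1+y)^{-2}w=0$ with $w(0)=1$, $w'(0)=0$ is positive on $[0,1]$. This means $\Lambda(\tau)<0$. At the threshold, $w$ is a multiple of $\sqrt{1+y}\,\sin(k\log\frac2{1+y})$, which gives $\tau_c$.

The maximizer in \eqref{Lam} satisfies $w'(0)=0$, and its Euler-Lagrange equation is
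\begin{equation}\label{Sigtau}
\Sigma=\tfrac\tau2(1-y)^2-\tfrac\Lambda2(1-y^2).
\end{equation}
Hence $\psi_\tau$ is a solution in $r>0$. By the Frobenius method, $w/(1-y)$ is analytic and positive on $[0,1]$, so $F_\tau$ is analytic and $F_\tau(1)=4$. The eigenvalue is simple, so everything depends analytically on $\tau$. At $\tau=0$ we have $w=1-y^2$.
\end{proof}

\begin{Lemma}\label{hardy}
For $\rho\approx1$ there is $e(\rho)$ with $\int e\,d\rho\lesssim N(f)^2$ such that
\begin{equation}\label{H1}
f^2\lesssim e(\rho)\min\{\log(1+\theta^2/\e^2),\ \log(2/\theta)\}.
\end{equation}
Moreover, in the norms of $L^p(dx)$ and for $g$ supported in $S_0$,
\begin{gather}
\|\ell^2\nabla v\|_2+\|\ell v\|_2+\|\ell^{7/4}v\|_4\lesssim N(f),\label{H2}\\
\|\ell^{-2}\nabla V[Wg]\|_2\lesssim N(g)\log a .\label{H3}
\end{gather}
\end{Lemma}

\begin{proof}
Take $e=\int\ell^2f_\theta^2\,d\theta/\sin\theta$. Since $f$ vanishes at $\theta=0$ and $\theta=\pi/2$, \eqref{H1} is the Cauchy-Schwarz inequality. The div-curl identity for a cutoff of $\ell^2v$ bounds the first term of \eqref{H2}. Sobolev's inequality then bounds $\|\ell^2v\|_6$, and we interpolate with $\|\ell v\|_2$. Finally,
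\[
|\nabla V[Wg]|\lesssim\ell^4|\nabla V[g]|+\ell^3|V[g]|+\ell|g|+\ell^4|g|/r^2 .
\]
Use \eqref{H1} for the third term. For the fourth, use \eqref{H1} in $r>\e$ and Hardy's inequality $\int g^2r^{-3}dr\le\int g_r^2r^{-1}dr$ in $r<\e$.
\end{proof}

\section{The Outer Problem}
We linearize \eqref{vort} at $\psi_\tau$. Since $u_\tau=-4e_r/r+V[r^2\gamma]$, the function $h=-Lf/r^2$ satisfies
\begin{equation}\label{outer}
\Delta_9h=V[r^2\gamma]\cdot\nabla h+V[f]\cdot\nabla\eta_\tau\quad\text{in }r>0,\qquad f=h=0\quad\text{on }z=0 .
\end{equation}
Look for $f=\rho^{1+\lambda}\phi(y)$ and $h=\rho^{\lambda-3}X(y)$, with $\phi=(1-y^2)G$. Writing $\tilde F=F_\tau-4y$, we obtain
\begin{equation}\label{pencil}
\cH_5G=-X,\qquad
\cH_9X=S:=\tilde FX'-(\lambda-3)\tilde F'X-3\tilde F''\phi'-(1+\lambda)\tilde F'''\phi,
\end{equation}
where
\begin{align*}
\cH_5&=(1-y^2)\partial_y^2-4y\partial_y+(\lambda-1)(\lambda+2),\\
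\cH_9&=(1-y^2)\partial_y^2-8y\partial_y+(\lambda-3)(\lambda+4).
\end{align*}
We take $G$ and $X$ zonal in $H^2\cap H^1_0$ of the unit hemispheres of $\R^5$ and $\R^9$, and write $\|\cdot\|_{(n)}$ for the $L^2$ norms there. The weights are $1-y^2$ and $(1-y^2)^3$.

Rellich's inequality gives $\|X\|_{(5)}\lesssim\|X\|_{H^2}$, and the terms in $S$ are compact. So \eqref{pencil} is an analytic family of Fredholm operators of index zero. We call $\lambda$ a \emph{root} if the operator is not invertible. Let $d(\lambda)$ be the distance from $\lambda$ to the set $\{2,4,6,\dots\}\cup\{-3,-5,-7,\dots\}$.

\begin{Lemma}\label{roots}
For real or complex $\tau$, every root satisfies $d(\lambda)<1/2$ or $d(\lambda)\le C\|\tilde F\|_{C^3}$, where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Let $(G,X)$ solve \eqref{pencil} with $d=d(\lambda)\ge1/2$. The eigenvalues of $-\cH_5$ and $-\cH_9$ are $(j+1-\lambda)(j+2+\lambda)$ and $(j+3-\lambda)(j+4+\lambda)$, with $j\ge1$ odd. Their moduli are at least $cd(j+|\lambda|)$. Hence
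\begin{equation}\label{res}
(1+|\lambda|)\|X\|_{(9)}+\|\nabla X\|_{(9)}\lesssim\|S\|_{(9)}/d,
\end{equation}
and the analogous bound holds for $\cH_5$.

To pass from one weight to the other, let $\omega(y)$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, and put $X_1=\int_0^y\omega X$. The operator $\cH_7=\cH_5-2y\partial_y-4$ satisfies $\partial_y\cH_7=\cH_9\partial_y$. Thus $G_1=G+X_1/2$ solves
\[
\cH_5G_1=-(1-y\omega)X+2X_1+\tfrac12\int_0^y\cH_9(\omega X).
\]
Hardy's inequality gives $\|\int_0^yg\|_{(5)}\lesssim\|g\|_{(9)}$, and $1-y\omega=O(1-y^2)$. So the right side has $\|\cdot\|_{(5)}$ norm $O(\|S\|_{(9)})$. Applying the resolvent bound to $G_1$, and \eqref{res} to $X_1$, we get
\[
(1+|\lambda|)\|\phi\|_{(9)}+\|\phi'\|_{(9)}\lesssim\|S\|_{(9)}/d .
\]
Since $\tilde F(1)=0$, the definition of $S$ now gives $\|S\|_{(9)}\le C\|\tilde F\|_{C^3}\|S\|_{(9)}/d$. If $d>C\|\tilde F\|_{C^3}$, then $S=0$, and so $X=G=0$.
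\end{proof}

\begin{Theorem}\label{generic}
In each interval $[0,\tau_1]$, only finitely many $\tau$ have a root on the imaginary axis.
\end{Theorem}

\begin{proof}
Extend $F_\tau$ to a connected complex neighbourhood $\mathcal U$ of $[0,\tau_1]$. Let $\mathcal Z\subset\mathbb C\times\mathcal U$ be the analytic set on which both $\lambda$ and $-\lambda$ are roots. By parity, $d(\lambda)$ and $d(-\lambda)$ cannot both be less than $1/2$. Since $F_0=4y$, Lemma \ref{roots} shows that $\mathcal Z$ has no points with $|\tau|$ small.

For real $\tau$, an imaginary root gives a point of $\mathcal Z$ by conjugation. These roots are bounded for $\tau\in[0,\tau_1]$, again by Lemma \ref{roots}. If infinitely many $\tau$ had one, $\mathcal Z$ would contain an irreducible curve $\mathcal Z_1$ on which $\tau$ is not constant.

We use a classical argument of Hartogs type. Remove from $\mathcal U$ the discrete set where $(0,\tau)\in\mathcal Z_1$, and on the rest define
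\[
\mathfrak m(\tau)=\max\{-\log|\lambda|:(\lambda,\tau)\in\mathcal Z_1\},\qquad\max\emptyset=-\infty .
\]
Locally in $\tau$, the points of $\mathcal Z_1$ in a suitable large disc are the zeros of a Weierstrass polynomial. Hence $\max(\mathfrak m,-K)$ is subharmonic for each $K$. The decreasing limit $\mathfrak m$ equals $-\infty$ on an open set, and therefore identically. This is a contradiction.
\end{proof}

Let $\mathcal E$ be the set of $\tau>\tau_c$ with an imaginary root. From now on we fix $\tau\in(\tau_c,\infty)\setminus\mathcal E$, so that $\nu=3\Lambda/32>0$.

\begin{Lemma}\label{liouvout}
Let $f$ be a weak solution of \eqref{outer} with
\[
\sup_j\int_{S_j}\rho^{-3}\big(r^4|Lf|^2+r^2|\nabla f|^2\big)\,d\mu<\infty .
\]
If $\int f(r,z)\chi(z)\,dz\to0$ as $r\to0$ for every $\chi\in C_c^\infty(0,\infty)$, then $f=0$.
\end{Lemma}

\begin{proof}
Both $h$ and $V[f]\cdot\nabla\eta_\tau$ are locally square integrable in $\R^9$. Cutting off a test function at distance $\delta$ from the axis produces an error $O(\delta^2)$. So \eqref{outer} holds across the axis, and $h\in H^2_{\rm loc}$ in $\R^9$, up to the wall. In particular $h\in L^2_{\rm loc}$ in $\R^5$.

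Off the axis, $g=f/r^2$ solves $\Delta_5g=-h$. With a smooth function $\varphi$ and a cutoff $\beta(r/\delta)$, the error is now
\[
\int\Big(\int f(r,z)\varphi(0,z)\,dz\Big)\Delta_5\beta\;r\,dr+O\big(\delta\sqrt{|\log\delta|}\big),
\]
which tends to zero by hypothesis. Thus $g\in H^2_{\rm loc}$ in $\R^5$.

By scaling, $(\rho g,\rho^3h)$ is bounded in $H^2$ on all unit intervals of $s$. It solves \eqref{pencil} with $\lambda$ replaced by $\partial_s$. As there is no imaginary root, its Fourier transform in $s$ has empty support.
\end{proof}

\section{The Scaled Equations}
In this section we study the jet and build an approximate solution. In the variable $R=r/\e$, the limit $\e\to0$ of \eqref{vort} is the $R$-derivative of the boundary layer equation for the axial velocity. Introduce
\[
\xi=\log z,\qquad\sigma=\frac{R^2}{R^2+z^2},\qquad t=1-\sigma,\qquad\psi=z\Psi(\xi,\sigma),\qquad\Theta=t^2\Psi_\sigma .
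\]
The axial velocity is $2\Theta/(\e^2z)$, and the boundary layer equation is
\begin{equation}\label{BL}
\Psi_\sigma(\Theta_\xi-\Theta)-(\Psi+\Psi_\xi)\Theta_\sigma=2(\sigma t\Theta_\sigma)_\sigma+\varpi(\xi)/t^2 .
\end{equation}
Here $\varpi$ represents the pressure gradient. Schlichting's jet is $\Psi=4\sigma$, $\varpi=0$.

\begin{Lemma}\label{liouvin}
Let $\varphi(\xi,\sigma)$ solve the linearization of \eqref{BL} at Schlichting's jet in $\R\times(0,1)$, for some distribution $\varpi$. Suppose that $\varphi(\xi,0)=0$ and, with primes denoting $\partial_\sigma$, that
\[
\sup_j\int_j^{j+1}\!\!\int_0^1\Big(\frac\sigma t\,|(t^2\varphi')'|^2+t\varphi'^2\Big)\,d\sigma\,d\xi<\infty .
\]
Then $\varphi=c\sigma t$ with $c$ constant.
\end{Lemma}

\begin{proof}
The linearized equation is
\begin{equation}\label{lin}
(t\varphi'+2\varphi)_\xi=\tfrac12\sigma t^2\varphi'''+\tfrac12t(1-4\sigma)\varphi''+t\varphi'-2\varphi+\frac{\varpi}{4t^3}.
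\end{equation}
The hypothesis gives $\int_j^{j+1}\varphi^2d\xi\lesssim\log(2/t)$. Test \eqref{lin} with $t_0^2\beta(t/t_0)\chi(\xi)$, where $0\le\beta\in C_c^\infty(1,2)$. The terms containing $\varphi$ vanish as $t_0\to0$, so $\varpi=0$.

Applying $t\partial_\sigma+1$ to \eqref{lin}, we find
\[
H_\xi=\tfrac12(\sigma tH)'',\qquad H=t^2\varphi''+2t\varphi'+2\varphi .
\]
The integrals of $\sigma tH^2$ over unit $\xi$-intervals are bounded. For $k\ge1$, let $p_k$ be a nonzero polynomial that vanishes at $0$ and $1$ and satisfies $\sigma tp_k''=-k(k+1)p_k$. We may use $p_k$ as a test function: a cutoff at $\sigma\approx\delta$ costs $O\big((\iint_{\sigma\approx\delta}\sigma H^2)^{1/2}\big)\to0$, and likewise at $t\approx\delta$.

Thus $\int Hp_k\,d\sigma$ is a multiple of $e^{-k(k+1)\xi/2}$, and boundedness as $\xi\to-\infty$ makes it zero. By completeness $H=0$, so $\varphi$ is a combination of $t$ and $t^2$. The condition at $\sigma=0$ gives $\varphi=c(\xi)\sigma t$, and \eqref{lin} gives $c'=0$.
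\end{proof}

\begin{Definition}
The approximate solution is
\[
\psi=\psi_\tau-4\e^2z^3\ell^{-2}=r^2(4z\ell^{-2}+\gamma),\qquad U=V[\psi],\qquad\eta=-L\psi/r^2 .
\]
Its residual is $E=U\cdot\nabla\eta-\Delta_5\eta$.
\end{Definition}

The correction to $\psi_\tau$ is odd in $z$, so $\psi$ satisfies the boundary conditions exactly. For $\rho\approx1$, let $\cS^m$ be the class of functions with $|(r^{-1}\partial_r)^i\partial_z^kg|\lesssim\ell^{m-2i}$ for all $i,k$. Since $\e\lesssim\ell$ and the derivatives of $\e^2$ are $O(\e^4)$,
\begin{equation}\label{sym}
\begin{gathered}
U_z\in8\e^2z^3\ell^{-4}+\cS^0,\qquad U_r/r\in-4\ell^{-2}+8\e^2z^2\ell^{-4}+\cS^0,\\
\eta\in\e^2\cS^{-6}+\cS^0 .
\end{gathered}
\end{equation}

The function $\psi+f$ is a weak solution if $\cN(q)+B(f,q)+\mathcal C(f,f;q)=0$ for all test functions $q$. Here
\[
\cN(q)=\iint Eq\,r\,dr\,dz,\qquad\mathcal C(f,g;q)=-\langle V[f]\otimes V[g],q\rangle,
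\]
and, with $\mathcal T[f]=\nabla v-U\otimes v-v\otimes U$,
\begin{equation}\label{B}
B(f,q)=\langle\mathcal T[f],q\rangle=\int\Big[Lf\,(Lq+U\cdot\nabla q)+rf(\eta_rq_z-\eta_zq_r)\Big]\,d\mu .
\end{equation}

We measure axial momentum with $P=r^2\vartheta(y)$, where $\vartheta$ is smooth, $\vartheta=0$ for $y\le1/4$ and $\vartheta=1$ for $y\ge1/2$. For a function $k(s)$, write
\[
\nabla V[Pk]=k\nabla V[P]+T_k .
\]
The first term is supported in $1/4\le y\le1/2$, and $T_k$ involves only $k'$ and $k''$. For $\rho\approx1$ the field $T_k$ is bounded. Near the axis its $zz$ entry is $2k'/z+O(r^2)$, and its $rz$ and $zr$ entries are $O(r)$.

\begin{Lemma}\label{residual}
For $\rho\approx1$ we have $|E|\lesssim\e^2\ell^{-6}$, and consequently $|\cN|_j\lesssim a_j^{-1}\log^2a_j$. Suppose $k$ is supported in an interval $[0,j+1]$, satisfies $\|k\|_{C^2}\lesssim1$, and is locally constant outside a bounded number of unit intervals. If $a(s)=a(0)+\nu s+O(1)$ on $[0,j+1]$ and $a'=\nu$ on the support of $k$, then
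\[
|\cN(Pk)|\lesssim\log a_j .
\]
\end{Lemma}

\begin{proof}
Let $u_J$ and $\eta_J$ correspond to $\psi_J=4zr^2\ell^{-2}$. Since $\psi_\tau$ is a solution,
\[
E=(u_J\cdot\nabla-\Delta_5)\eta_J+V[r^2\gamma]\cdot\nabla\eta_J+(u_J+4e_r/r)\cdot\nabla\eta_\tau .
\]
The last two terms are $O(\e^2\ell^{-6})$. Split $\eta_J=\eta^0+\eta^1$, with $\eta^0=-(r^{-1}\partial_r)^2\psi_J\in\e^2\cS^{-6}$ and $\eta^1=-\partial_z^2\psi_J/r^2\in\e^2\cS^{-4}$. The contributions of $\eta^1$ and $\partial_z^2\eta^0$ are $O(\e^2\ell^{-6})$. The remaining terms have size $\e^2\ell^{-8}$ and cancel when $a$ is constant, by \eqref{BL}. A derivative falling on $a$ gains a factor $\e^2\lesssim\ell^2$. This bounds $E$, and \eqref{H1} then bounds $|\cN|_j$.

Since $P$ vanishes near the wall, $\cN(Pk)=\langle\nabla U-U\otimes U,Pk\rangle$. Consider first the part containing $T_k$. By \eqref{sym}, all its terms are $O(\log a_j)$, except the one pairing $(8\e^2z^3\ell^{-4})^2$ with $2k'/z$. In that term we may evaluate $a$ and $k'$ at $s=\log z$, with error $O(1)$. As $\int_0^\infty(8\e^2z^3\ell^{-4})^2r\,dr=32a/3$, it equals
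\[
-\frac{64}3\int ak'\,ds+O(1)=\frac{64}3\nu\int k\,ds+O(1).
\]

On the support of $\nabla V[P]$ we have $U=u_\tau+O(\e^2)$ in $C^1$. So the other part equals $c_\tau\int k\,ds+O(\log a_j)$, where $c_\tau$ depends only on the values of $F_\tau$ for $y\le1/2$. To compute $c_\tau$, cut $F_\tau$ off near $y=1$ and use \eqref{Sig}. With $n=(1-y^2)\vartheta$, which has $n'''=0$ for $y\ge1/2$, this gives
\[
c_\tau=-\int_0^1\Sigma\,n'''\,dy=\Sigma'(1)n'(1)=-2\Lambda
\]
by \eqref{Sigtau}. The two parts cancel because $\nu=3\Lambda/32$.
\end{proof}

Fix a smooth nondecreasing $\chi_0$, equal to $0$ for $s\le-1/2$ and to $1$ for $s\ge1/2$. Let $\chi_j=\chi_0(\cdot-j)$ and $Q_{i,j}=P(\chi_i-\chi_j)$, and define
\[
M_j(f)=\frac1{2\pi}\int\mathcal T[f]:T_{\chi_j}\,dx,\qquad
I_j(f)=\frac1{2\pi}\int(\chi_j-\chi_{j+1})\mathcal T[f]:\nabla V[P]\,dx .
\]
The linearized momentum balance is
\begin{equation}\label{balance}
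B(f,Q_{i,j})=M_i(f)-M_j(f)+\sum_{i\le l<j}I_l(f),\qquad i<j .
\end{equation}

\section{The Linear Estimate}
We first prove coercivity modulo the weaker quantity
\[
[f]^2=\int_{|s|\le2}\big(\e^2\ell^{-2}+\ell\big)\big(f^2+\ell^2|\nabla f|^2\big)\,d\mu .
\]

\begin{Lemma}\label{garding}
Let $\chi(s)\ge0$ be smooth, supported in $|s|<2$ and equal to $1$ on $|s|\le1$. There are $c,C>0$ such that
\[
cN_0(f)^2\le B(f,\chi Wf)+C[f]^2 .
\]
\end{Lemma}

\begin{proof}
By density we may take $f$ smooth. Set $w=\chi\rho^{-3}$ and $\cW=w\ell^4$, and let $A=2\nabla\cW+\cW U$ and $Z=L\cW+U\cdot\nabla\cW$. By \eqref{B},
\[
B(f,\cW f)=\int\Big[\cW|Lf|^2+Lf\,(A\cdot\nabla f+Zf)+\tfrac r2f^2(\eta_r\cW_z-\eta_z\cW_r)\Big]\,d\mu .
\]
The last term is $O([f]^2)$. From \eqref{sym},
\[
A_r\in4wr^3+r(\e^2\cS^0+\cS^4),\qquad A_z\in8\e^2z^3w+\cS^4,\qquad Z\in-8wr^2+\e^2\cS^0+\cS^4 .
\]
The weight $\ell^4$ is chosen so that the leading part of $A_z$ does not vary across the jet.

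We have $A_r=O(r)$, and $A_z=0$ on the wall. With derivatives taken in the $(r,z)$ plane, integration by parts gives
\begin{align}
\int Lf\,A\cdot\nabla f\,d\mu&=\int\Big[\tfrac r2\nabla\cdot(A/r)\,|\nabla f|^2-\nabla f\cdot(DA)\nabla f\Big]\,d\mu,\label{rellich}\\
\int Lf\,Zf\,d\mu&=-\int\big[Z|\nabla f|^2+f\nabla Z\cdot\nabla f\big]\,d\mu.\notag
\end{align}
The gradient terms add up to
\[
wr^2\big(4|\nabla f|^2-12f_r^2+8|\nabla f|^2\big)+O(\e^2+\ell^3)|\nabla f|^2 .
\]
The term with $\nabla Z$ is $16\iint wff_r\,dr\,dz+O([f]^2)$, which is $O([f]^2)$ after integration by parts. Therefore
\[
B(f,\cW f)=\int w\big(\ell^4|Lf|^2+12r^2f_z^2\big)\,d\mu+O([f]^2).
\]
Finally, \eqref{rellich} with $A=wr^3e_r$ gives
\[
2\int wr^2f_r^2\,d\mu=\int w\big(r^2f_z^2-r^3f_rLf\big)\,d\mu+O([f]^2).
\]
This controls $r^2f_r^2$, and $\e^2|\nabla f|^2$ is part of $[f]^2$.
\end{proof}

\begin{Lemma}\label{compact}
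Consider a sequence of functions $a$ with $a(0)\to\infty$, and a sequence $f_n$ such that, for every $j$,
\[
\limsup N_j(f_n)\le1,\qquad|B(f_n,\cdot)|_j\to0 .
\]
Then $I_0(f_n)\to0$. If moreover $M_0(f_n)/a(0)\to0$, then $N_0(f_n)\to0$.
\end{Lemma}

\begin{proof}
Write $\e_n=a(0)^{-1/2}$, so that $\e/\e_n\to1$ with all derivatives on compact sets. It suffices to argue along subsequences.

\emph{Step 1: the two limits.} By \eqref{H1} we may assume that $f_n(\e_nR,z)$ converges weakly to some $z\varphi(\xi,\sigma)$. Test \eqref{B} with $\e_n^4q(R,z)$, where $q$ has compact support in $R,z>0$. In the limit, $\varphi$ solves the linearized boundary layer equation. The bounds on $N_j$ become the hypothesis of Lemma \ref{liouvin}, so $\varphi=c\sigma t$.

We may also assume that $f_n\rightharpoonup f_\infty$ in $H^2_{\rm loc}(\{r>0,\ z\ge0\})$. The limit solves \eqref{outer} and has the energy bound of Lemma \ref{liouvout}.

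\emph{Step 2: matching.} Take $q=\chi(z)r^4\beta(r)$ with $\chi\in C_c^\infty(0,\infty)$. Here $\beta$ rises from $0$ to $1$ on $[K\e_n,2K\e_n]$ and returns to $0$ on $[r_0,2r_0]$, through rescalings of fixed profiles. Then $N(q/W)$ is bounded in $n$, so $B(f_n,q)\to0$. By \eqref{sym},
\begin{gather*}
Lq+U\cdot\nabla q=\chi\,(-8r^2\beta+3r^3\beta'+r^4\beta'')+O(\e^2+r^4),\\
\eta_rq_z-\eta_zq_r=O(\e^2r^{-3}+r^3).
\end{gather*}
By the Cauchy-Schwarz inequality and \eqref{H1}, the $O$-terms contribute $O(K^{-1}+r_0)$ to $B(f_n,q)$. So does the part $\partial_z^2f_n$ of $Lf_n$ in the main term, after one integration by parts in $z$. With $m_n(r)=\int f_n\chi\,dz$, what remains is
\[
\int(m_n''-m_n'/r)(-8r\beta+3r^2\beta'+r^3\beta'')\,dr=-16\int m_n\beta'\,dr+\int m_n'b\,dr .
\]
Here $b$ is bounded and is a rescaled fixed profile on each of the two transition layers.

Let $n\to\infty$ and then $K\to\infty$. The inner layer drops out, since $\sigma t\to0$ as $R\to\infty$. Thus $m=\int f_\infty\chi\,dz$ satisfies
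\[
|m(r_0)|\lesssim r_0+\int_{r_0}^{2r_0}|m'|\,dr .
\]
This tends to zero with $r_0$, because $\int_0^1rm'^2dr<\infty$. Lemma \ref{liouvout} gives $f_\infty=0$, and hence $I_0(f_n)\to0$.

\emph{Step 3: the neutral mode.} By \eqref{sym} and \eqref{H2},
\[
M_0(f_n)=-4\iint8\e^2z^3\ell^{-4}\,\partial_rf_n\,\chi_0'(s)\,\frac{dr\,dz}z+O(\e_n^{-1}).
\]
The region $r>K\e_n$ contributes $O(K^{-4}\e_n^{-2})$ to the integral. Therefore
\[
\e_n^2M_0(f_n)\to-32c\int_0^1t^2(1-2\sigma)\,d\sigma=-16c/3 .
\]
Under the second hypothesis $c=0$, which we assume from now on.

\emph{Step 4: strong convergence in the core.} Let $\beta=\chi(z)\beta_0(r/K\e_n)$, where $\beta_0=1$ on $[0,1]$ and $\beta_0=0$ on $[2,\infty)$. On its support $U_z\approx\e_n^{-2}$, with constants depending on $K$. For $q$ supported in a fixed $z$-neighbourhood of this set, \eqref{B} gives
\begin{equation}\label{ray}
B(f_n,q)=\int\mathcal Rf_n\,q_z\,d\mu+O_K(N(q/W)),\qquad\mathcal Rf=U_zLf+r\eta_rf .
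\end{equation}

Put $g=\e_n^2\beta^2f_n/U_z$, so that $N(g/W)\lesssim_K1$. Let $k_\delta$ be a mollifier in $z$, and write $g-k_\delta*g=\partial_z(\kappa_\delta*g)$ with $\|\kappa_\delta\|_{L^1}\lesssim\delta$. Taking $q=\kappa_\delta*g$ in \eqref{ray}, we get
\[
\int\mathcal Rf_n\,(g-k_\delta*g)\,d\mu=O_K(\delta)+o(1).
\]
In the variables $(R,z)$, $\e_n^4\mathcal Rf_n$ is bounded in $L^2(dR\,dz/R)$ on this set. The functions $\e_n^{-4}k_\delta*g$ tend to zero weakly and have bounded first derivatives in that space. So they tend to zero strongly, with \eqref{H1} controlling a neighbourhood of $R=0$. Letting $n\to\infty$ and then $\delta\to0$, we obtain $\int\mathcal Rf_n\,g\,d\mu\to0$.

Now $r\eta_r=-LU_z+O_K(\e_n^{-2})$, and $U_zLf-fLU_z=r\nabla\cdot\big(r^{-1}U_z^2\nabla(f/U_z)\big)$. Integration by parts and \eqref{H1} give
\begin{align*}
\e_n^2\int U_z^2\,|\nabla(\beta f_n/U_z)|^2\,d\mu&=\e_n^2\int f_n^2|\nabla\beta|^2\,d\mu+o(1)\\
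&\le CK^{-2}\log K+o(1).
\end{align*}
Fix $K_1$ and let $K\to\infty$. With Hardy's inequality from the axis, this shows that the part of $[f_n]^2$ in $r<K_1\e_n$ tends to zero.

The part in $r>1/K_1$ tends to zero by Step 2 and compact embedding. The part in between is $O(K_1^{-1}\log K_1)$ by \eqref{H1}. Thus $[f_n]\to0$, and Lemma \ref{garding} gives $N_0(f_n)\to0$.
\end{proof}

To have a Fredholm problem we make the scale variable periodic. Let $A_0$ be large and let $T\ge A_0$ be an integer. Let $a$ be the $2T$-periodic function equal to $A_0+\nu|s|$ on $[-T,T]$, mollified with a fixed even kernel supported in $(-1/2,1/2)$. We call $f$ and $\cF$ \emph{periodic} if they are invariant under the scalings of Section 2 with $j=2T$, and set
\[
\|f\|=\sup_ja_j^{7/8}N_j(f),\qquad
\|\cF\|_*=\sup_ja_j^{7/8}|\cF|_j+\sup_{|j|\le T}a_j^{-1/8}|\cF(Q_{0,j})| .
\]

Let $0\le\zeta(s)\le1$ be $2T$-periodic, with derivatives bounded independently of $T$. On $[-T,T]$ let it be supported in $[1,T-1]$ and equal to $1$ on $[2,T-2]$. We close the momentum balance with an auxiliary force acting in $-T<s<0$:
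\[
\Gamma(q)=\iint\zeta(-s)\,a^{-7/8}\,\beta_1(\theta/\e)\,\frac q{r^2}\,\frac{d\theta}\theta\,ds,
\]
where $\beta_1\in C_c^\infty(1,2)$ and $\int\beta_1\,d\theta/\theta=1$. Then
\[
|\Gamma|_j\lesssim a_j^{-15/8},\qquad\Gamma(Pk)=\int\zeta(-s)a^{-7/8}k\,ds .
\]

\begin{Theorem}\label{linear}
Let $A_0$ be large enough. For each periodic $\cF$ with $\|\cF\|_*<\infty$, there are a unique periodic $f$ and a unique $\alpha\in\R$ with
\[
B(f,\cdot)+\alpha\Gamma=\cF,\qquad M_0(f)=0 .
\]
They satisfy $\|f\|+|\alpha|\le C\|\cF\|_*$, with $C$ independent of $A_0$ and $T$.
\end{Theorem}

\begin{proof}
For fixed $A_0$ and $T$, the form $B(f,\rho g)$ over one period is a compact perturbation of a coercive form on periodic functions. Adding one unknown and one constraint keeps the index equal to zero. So it suffices to prove the estimate.

If it fails, there are solutions with $A_0\to\infty$, $\|f_n\|+|\alpha_n|=1$ and $\|\cF_n\|_*\to0$. For any integers $j_n$, the rescaled functions $a_{j_n}^{7/8}e^{-j_n}f_n(e^{j_n}x)$ satisfy the hypotheses of Lemma \ref{compact}. Hence
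\[
\sup_ja_j^{7/8}|I_j(f_n)|\to0 .
\]

Note that $\sum_{|l|\le|j|}a_l^{-7/8}\lesssim a_j^{1/8}$ for $|j|\le T$, while $\Gamma(Q_{-T,T})\gtrsim a_T^{1/8}$ because $T\ge A_0$. By periodicity $M_{-T}=M_T$, so \eqref{balance} with $Q_{-T,T}$ gives $\alpha_n\to0$. Using \eqref{balance} with $Q_{0,j}$, together with $M_0(f_n)=0$, we then get
\[
\sup_{|j|\le T}a_j^{-1/8}|M_j(f_n)|\to0 .
\]
Choose $j_n\in[-T,T]$ with $a_{j_n}^{7/8}N_{j_n}(f_n)\ge1/2$. The rescaled functions satisfy $M_0/a(0)\to0$ and $N_0\ge1/2$, which contradicts Lemma \ref{compact}.
\end{proof}

\section{Asymptotic Behavior}
We now solve the nonlinear problem and deduce the theorems of the introduction.

\begin{Theorem}\label{exact}
Let $A_0$ be large enough, and let $a=A_0+\nu s$ for $s>1$. There is $f$ with $N_j(f)\le a_j^{-7/8}$ for $j\ge2$ such that $u=U+V[f]$ is a smooth solution of \eqref{NS} in $s>2$.
\end{Theorem}

\begin{proof}
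We begin with the periodic problem
\begin{equation}\label{per}
B(f,q)+\alpha\Gamma(q)=-\cN(\zeta q)-\mathcal C(f,f;q),\qquad M_0(f)=0 .
\end{equation}
Lemma \ref{residual} gives $\|\cN(\zeta\,\cdot)\|_*\lesssim A_0^{-1/8}\log^2A_0$. By \eqref{H2},
\[
\|\ell V[f]\|_4\,\|\ell V[g]\|_4\lesssim a^{3/4}N(f)N(g),
\]
so \eqref{H3} yields
\[
|\mathcal C(f,g;\cdot)|_j\lesssim a_j^{-1}\log a_j\,\|f\|\,\|g\| .
\]
In $\mathcal C(f,g;Q_{0,j})$, each of the two end shells contributes $O(A_0^{-3/4})\|f\|\,\|g\|$. An intermediate shell $S_l$ contributes $O(a_l^{-7/4})\|f\|\,\|g\|$, since the integrand there is supported away from the axis. Altogether,
\[
\|\mathcal C(f,g;\cdot)\|_*\lesssim A_0^{-1/8}\log A_0\,\|f\|\,\|g\| .
\]

By Theorem \ref{linear} and the contraction principle, \eqref{per} has a solution with $\|f\|\le1$ for a fixed large $A_0$ and every $T\ge A_0$. For $q$ supported in $2<s<T-2$ we have $\Gamma(q)=0$ and $\zeta q=q$. Let $T\to\infty$. A subsequence of the velocities converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and the limit satisfies the weak equation in $s>2$.

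Averaging over rotations about the axis and reflections in meridian planes extends this equation to all divergence free test fields tangent to the wall. The natural boundary condition is $\partial_zv_r=0$, so $u$ solves \eqref{NS} weakly. It is smooth by the standard regularity theory for steady $H^1$ solutions in three dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale a distant shell to unit size. By \eqref{H2} and \eqref{sym},
\[
\|\ell v\|_2\lesssim a^{-7/8},\qquad\|v\|_{H^1}\lesssim a^{1/8},\qquad|U|\lesssim a,\qquad|\nabla U|\lesssim\ell^{-3}.
\]
Up to a gradient, the residual force of $U$ is $\Phi e_z$ with $\Phi=\int_r^\infty E\,r'dr'$. Lemma \ref{residual} gives $\|\Phi\|_2\lesssim a^{1/2}$. Reflect across the wall and apply interior estimates for the Stokes system on nested shells:
\begin{align*}
\|\nabla v\|_3&\lesssim\|U\otimes v\|_3+\|v\|_6^2+\|\Phi\|_2+\|v\|_{H^1}\lesssim a^{9/8},\\
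\|v\|_{H^2}&\lesssim\|U\cdot\nabla v\|_2+\|v\cdot\nabla U\|_2+\|v\|_6\|\nabla v\|_3+\|\Phi\|_2+\|v\|_{H^1}\lesssim a^{5/4}.
\end{align*}
Agmon's inequality gives $\|v\|_\infty\lesssim a^{11/16}$. Replacing $a$ by $\nu s$ changes the rescaled $U$ by $O(A_0)$. This proves the stated estimate.

Away from the axis, the rescaled $U$ tends smoothly to $u_\tau$ and the rescaled $v$ tends to zero in $H^1$. Local regularity makes the convergence uniform. In the original variables $\int_{S_j}|\nabla u|^2dx\lesssim a_j^2e^{-j}$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
On the axis $U_z=(8a+O(1))/z$, and $8\nu=3\Lambda/4$. This gives the first formula. By \eqref{sym},
\[
\int_0^zU_z^2\,2\pi r\,dr=\frac{64\pi}3a+O(1)=2\pi\Lambda\log z+O(1).
\]
The trace inequality bounds the corresponding integral of $v_z^2$ by $C\|v\|_2\|v\|_{H^1}\lesssim a^{-1/4}$, which gives the second formula. For the last assertion, multiply the stream function and the pressure by a smooth function of $\rho$ that vanishes for $\rho\le2\rho_0$ and equals $1$ for $\rho\ge3\rho_0$.
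\end{proof}

\end{document}
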